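\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\IC}{\operatorname{IC}}
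\newcommand{\AK}{\operatorname{AK}}

\title{Purity and extensions in blocks of Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In characteristic $0$, it's known that each block of an Ariki--Koike algebra is Morita equivalent to a positively graded algebra, but positivity does not tell us the degrees of its generators or relations. We show that if $q\neq -1$ and the cyclotomic parameters are distinct, then this algebra is generated in degree $1$. More precisely, $\Ext^i$ between simple modules lies in degree $i$ for all $i\leq g-2$, where $g$ is the girth of the framed Dynkin diagram; for the Hecke algebra of $\Sym_n$ at a primitive $e$th root of unity, $g=e$. This range is sharp. As a consequence, in every such block, canonical bases determine the Ext-quiver, the Ext groups in this range, and the radical layers of the projective modules and of the Specht modules with Kleshchev labels. We prove this by identifying these Ext groups with intersection cohomology, and comparing the KLR grading with a grading by Frobenius weights.
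\end{abstract}
\maketitle

\section{Introduction}

One of the main reasons to look for a local model of a block is to read off its finer structure: which simple modules extend each other, and how the projective modules are built from them. For Ariki--Koike algebras, Chuang and Rouquier \cite{CR} give derived equivalences between all the blocks in one orbit of the affine Weyl group, and in level one the RoCK blocks have a completely explicit model \cite{CK,Tu,EK}. Recently, Munasinghe and Webster \cite{MW} found a model for every block, a steadied quotient of a KLRW algebra which depends only on the orbit and a Scopes chamber.

However, Ext-quivers and Loewy layers are not preserved by derived equivalences, and they are not visible in the presentation of a steadied quotient. In this paper, we'll determine them in characteristic $0$, for blocks of every level and weight and in every Scopes chamber, under a mild condition on the parameters.

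Let us first recall the grading we use. Let $\K$ be a field of characteristic $0$, let $q\in \K$ be a primitive $e$th root of unity with $e\geq 2$, and let $Q_a=q^{\kappa_a}$ for $a=1,\dots,m$. Put $\Lambda=\sum_a\Lambda_{\kappa_a}$. The blocks $\AK^\Lambda_\alpha$ of the corresponding Ariki--Koike algebras are labelled by elements $\alpha$ of the root lattice of $\widehat{\mathfrak{sl}}_e$ \cite{LM}. The {\bf weight} of this block is
\[d=\langle\Lambda,\alpha\rangle-\tfrac12\langle\alpha,\alpha\rangle .\]
Its Specht modules $S^\lambda$ are labelled by multipartitions, and its simple modules $D^\mu$ and their projective covers $P^\mu$ by Kleshchev multipartitions.

\begin{thm}[\cite{BK1,BK2,HM}]\label{th:known}
The block $\AK^\Lambda_\alpha$ is isomorphic to the cyclotomic KLR algebra $R^\Lambda_\alpha$, and thus is graded. Grade each $D^\mu$ so that it is self-dual.
\begin{enumerate}
\item The graded decomposition numbers $\mathsf d_{\lambda\mu}(v)=[S^\lambda:D^\mu]_v$ are coefficients of a canonical basis. We have $\mathsf d_{\mu\mu}=1$, and $\mathsf d_{\lambda\mu}\in v\Z_{\geq 0}[v]$ if $\lambda\neq \mu$.
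\item The graded Cartan matrix $\mathsf C(v)$ has entries $\mathsf c_{\lambda\mu}=\sum_\nu \mathsf d_{\nu\lambda}\mathsf d_{\nu\mu}$.
\item The algebra $R^\Lambda_\alpha$ has a symmetrizing form which pairs degree $j$ with degree $2d-j$.
\end{enumerate}
\end{thm}

Thus, the graded basic algebra $\B=\operatorname{End}(\bigoplus_\mu P^\mu)^{\operatorname{op}}$ lies in degrees $0,\dots,2d$ and has semi-simple degree $0$ part. It is mixed in the terminology of \cite[\S 5.2]{MW}. Each coefficient of $v$ in $\mathsf C(v)$ therefore gives arrows in the Ext-quiver. The difficulty is to decide whether there are any others. The algebra $\B$ is an idempotent truncation of a Koszul algebra \cite{SVV,WebRou}, but truncation can create generators of higher degree. For example, $R^{2\Lambda_0}_{\alpha_0}=\K[y]/(y^2)$ with $y$ in degree $2$.

The answer depends on a single number. The {\bf framed Dynkin diagram} is the cycle $\Z/e\Z$ together with one new vertex, joined by an edge to each of $\kappa_1,\dots,\kappa_m$. Let $g$ be its {\bf girth}, that is, the length of its shortest cycle, where a double edge counts as a cycle of length $2$. In level one, $g=e$. In general, $g\geq 3$ if and only if $q\neq -1$ and the $Q_a$ are distinct.

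Our main result is:
\begin{ithm}\label{main}
For every block $\AK^\Lambda_\alpha$ and every $i\leq g-2$, the $i$th term of the minimal graded projective resolution of each simple $\B$-module is generated in degree $i$. In particular, $\B$ is generated over $\B_0$ by $\B_1$ if $g\geq 3$, and is quadratic if $g\geq 4$.
\end{ithm}

The range cannot be improved. In level one, a block of weight $1$ has $\B$ equal to the zigzag algebra with $e-1$ vertices, where the $(e-1)$st term of each resolution is generated in degree $e$. The theorem has the following consequences, which can be stated without a grading on the block.

\begin{icor}\label{consequences}
Assume that $g\geq 3$, and let $\lambda,\mu$ be Kleshchev multipartitions in a block of weight $d$.
\begin{enumerate}
\item For $i\leq g-2$, the dimension of $\Ext^i(D^\lambda,D^\mu)$ is $(-1)^i$ times the coefficient of $v^i$ in the $(\lambda,\mu)$ entry of $\mathsf C(v)^{-1}$.
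\item The dimension of $\Ext^1(D^\lambda,D^\mu)$ is the coefficient of $v$ in $\mathsf d_{\lambda\mu}+\mathsf d_{\mu\lambda}$, and the Ext-quiver is bipartite.
\item The module $P^\lambda$ has Loewy length $2d+1$, and its radical and socle series coincide.
\item The multiplicity of $D^\mu$ in $\rad^jP^\lambda/\rad^{j+1}P^\lambda$ is the coefficient of $v^j$ in $\mathsf c_{\lambda\mu}$. Its multiplicity in $\rad^jS^\lambda/\rad^{j+1}S^\lambda$ is the coefficient of $v^j$ in $\mathsf d_{\lambda\mu}$.
\end{enumerate}
\end{icor}

Results of this kind have been obtained for special families. For symmetric groups, these include blocks of weight $2$ and $3$ \cite{Sc,FT} and RoCK blocks of abelian defect \cite{CT}. In level two, they include the Khovanov arc algebras \cite{BDDHMS}. Parshall and Scott \cite{PS} construct filtrations of $q$-Specht modules with semi-simple layers and Kazhdan--Lusztig multiplicities. A range of degrees growing with $e$ is familiar from the comparison of Hecke and Schur algebras \cite{KN,HN}, where the main results concern modules with Specht filtrations. As far as we know, Theorem \ref{main} is new even for $i=1$ and $m=1$.

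Characteristic $0$ is essential to our argument. Using the finiteness of the number of Scopes chambers, we'll extend the theorem to large characteristic for fixed $e,\Lambda,d$ (Corollary \ref{cor:large-p}). This does not reach $\mathbb F_p\Sym_n$, where $e=p$, and we make no claim about that case.

The proof has three ingredients:
\begin{itemize}
\item Modules over the Ariki--Koike algebra are local systems on a configuration space. For $i\leq g-2$, the group $\Ext^i(M,N)$ is the intersection cohomology of the local system $\Hom(M,N)$ (Theorem \ref{th:IH}).
\item After reducing this space modulo a prime, Frobenius acts on the Ariki--Koike algebra. Its eigenvalues define a second grading, and purity proves Theorem \ref{main} for that grading (Theorem \ref{th:weights}).
\item Frobenius also acts on a deformation of the algebra. This shows that the two gradings have the same top degree, which forces them to agree on the basic algebra (Lemma \ref{lem:compare}).
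\end{itemize}

The idea of grading a completion of a fundamental group by weights goes back to Deligne and Morgan \cite{Mo}; see \cite{Ha,Pr} for non-trivial coefficients. Our computation of intersection cohomology is modelled on the one given by Kapranov and Schechtman \cite{KS} for shuffle algebras.

\section{Parabolic subalgebras}

\subsection{Ariki--Koike algebras}
KLR algebras are defined and split over $\Q$, so Theorem \ref{main} does not depend on $\K$. We take $\K=\overline{\Q}_\ell$ and fix an isomorphism $\K\cong\C$. The theorem says nothing when $g=2$, so from now on we assume that $g\geq 3$. All modules are finite-dimensional.

Let $W$ be the Coxeter group of type $B_n$ with generators $S=\{s_0,\dots,s_{n-1}\}$, and let $\mathsf{Br}$ be its braid group. The {\bf Ariki--Koike algebra} $H$ is the quotient of $\K\mathsf{Br}$ in which the images $T_0,\dots,T_{n-1}$ of the generators satisfy
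\[\prod_{a=1}^m(T_0-Q_a)=0,\qquad\qquad (T_i-q)(T_i+1)=0\quad (i>0).\]
For $w\in W$, let $T_w$ be the product along a reduced word. Put $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$. These elements commute, and for a polynomial $f$ in them and $i>0$, we have
\begin{equation}\label{eq:Bernstein}
fT_i-T_i\,{}^{s_i}\!f=(q-1)L_{i+1}\frac{f-{}^{s_i}\!f}{L_{i+1}-L_i}.
\end{equation}

For $J\subset S$, let $H_J$ be the subalgebra generated by the corresponding $T_i$. Let $k(J)$ be the largest $k$ with $s_0,\dots,s_{k-1}\in J$, and let $\Sym_J\subset \Sym_n$ be generated by $J\setminus\{s_0\}$. Then $H_J$ is the tensor product of the Ariki--Koike algebra of rank $k(J)$ with some Hecke algebras of symmetric groups. It has bases $\{T_uL^a\}$ and $\{L^aT_u\}$, where $u\in\Sym_J$ and $a\in\{0,\dots,m-1\}^{k(J)}$. It is free on either side over $H_K$ for $K\subset J$ \cite{AK,KMW}. In particular, injective $H_J$-modules remain injective over $H_K$.

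\begin{lem}\label{lem:ss}
If $|J|\leq g-2$, then $H_J$ is semi-simple.
\end{lem}
\begin{proof}
By \cite{Ar}, the Ariki--Koike algebra of rank $k$ is semi-simple if $k<e$ and $q^jQ_a\neq Q_b$ for all $a\neq b$ and $|j|<k$. An equality $q^jQ_a=Q_b$ gives a cycle of length at most $|j|+2$ in the framed diagram, so both conditions hold when $k\leq g-2$. The other tensor factors are Hecke algebras of $\Sym_r$ with $r\leq |J|+1<e$.
\end{proof}

\subsection{The Coxeter complex}
The following lemma extends a complex of Kato \cite{Ka} to Ariki--Koike algebras. Let $M$ be an $H_J$-module, and consider
\[C^\bullet=\bigoplus_{K\subset J}H_J\otimes_{H_K}M .\]
The term for $K$ is in degree $|K|$, and the differential is the usual signed sum of the quotient maps.

\begin{lem}\label{lem:complex}
We have $H^i(C^\bullet)=0$ for $i>0$, and $H^0(C^\bullet)$ is the image of the map
\[\mathsf a\colon H_J\otimes M\to H_J\otimes M,\qquad \mathsf a(h\otimes x)=\sum_{w\in W_J}\sgn(w)\,hT_w\otimes T_w^{-1}x .\]
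\end{lem}
\begin{proof}
{\bf Leading terms:} Let $k=k(J)$, and put $a_i=0$ for $i>k$. Order the pairs $(u,a)$ indexing the basis $T_uL^a$ first by $a$, lexicographically reading from $a_n$ down to $a_1$, and then by any total order on $u$ which refines length. Call $s_i\in J$ a {\bf descent} of $(u,a)$ in the following cases:
\begin{enumerate}
\item $i=0$ and $a_1>0$;
\item $i>0$, $a_i=a_{i+1}$ and $us_i<u$;
\item $i>0$ and $a_i<a_{i+1}$.
\end{enumerate}
We claim that if $s_i\in K$ is a descent, then in $H_J\otimes_{H_K}M$ the subspace $T_uL^a\otimes M$ lies in the sum of the subspaces for smaller pairs. In case (1), we move $L_1$ across the tensor sign. In case (2), $T_i$ commutes with $L^a$, and we move $T_i$. In case (3), let $b=s_ia<a$. By \eqref{eq:Bernstein},
\[L^bT_i=(T_i-q+1)L^a+(\text{smaller terms})=qT_i^{-1}L^a+(\text{smaller terms}).\]
We multiply on the left by $q^{-1}T_uT_i$, and move the rightmost $T_i$ across the tensor sign. This proves the claim.

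{\bf Counting:} The group $\Sym_K$ acts freely on pairs, by right multiplication on $u$ and by permuting $a$. Each orbit contains exactly one pair with no descent in $K\setminus\{s_0\}$. This pair has no descent in $K$ if and only if $a_1=\dots=a_{k(K)}=0$. Thus, the number of pairs with no descent in $K$ is $\dim H_J/\dim H_K$. Since $H_J$ is free over $H_K$, the subspaces $T_uL^a\otimes M$ for these pairs give a direct sum decomposition of $H_J\otimes_{H_K}M$.

Now filter $C^\bullet$ by our order. The graded piece for $(u,a)$ is $M$ tensored with the augmented cochain complex of the simplex on the non-descents of $(u,a)$. This is acyclic unless every element of $J$ is a descent, in which case it is $M$ in degree $0$. The pairs of this last kind correspond to the $\Sym_J$-orbits on which $a_1,\dots,a_k$ are all positive, and there are $(m-1)^k$ of these. So $C^\bullet$ has cohomology only in degree $0$, of dimension $(m-1)^k\dim M$.

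{\bf The image of $\mathsf a$:} Pairing $w$ with $ws$ shows that the image of $\mathsf a$ dies in $H_J\otimes_{H_{\{s\}}}M$ for each $s\in J$. So it lies in $H^0(C^\bullet)$, and it suffices to show that $\mathsf a$ is injective on the sum of the spaces $L^a\otimes M$ with $a\in\{0,\dots,m-2\}^k$.

Note that $T_w$ is a linear combination of elements $L^bT_u$ with $b\in\{0,1\}^k$, where $|b|=\sum b_i$ is the number of occurrences of $s_0$ in a reduced word for $w$. Indeed, each shortest coset representative for $W(B_k)/W(B_{k-1})$ gives an element of the Hecke algebra of $\Sym_k$ times either $1$ or $L_k$. The assertion follows by induction on $k$, using \eqref{eq:Bernstein}.

Thus, the products $L^aT_w$ can be expanded in the basis $\{L^bT_u\}$ without using the cyclotomic relation. Given a non-zero sum $\xi=\sum_a L^a\otimes x_a$, choose $a$ with $x_a\neq 0$ and $|a|$ minimal. The coefficient of $L^aT_1$ in $\mathsf a(\xi)$, where $1$ here denotes the identity of $\Sym_J$, is then $x_a$. So $\mathsf a(\xi)\neq 0$.
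\end{proof}

We'll use this lemma in its dual form.
\begin{cor}\label{cor:dual}
Let $N$ be an injective $H_J$-module. The complex $\bigoplus_{K\subset J}\Hom_{H_K}(M,N)$, with differential the signed sum of the inclusions, is exact except at $K=\emptyset$. Its cohomology there is
\[E_J=\Hom_\K(M,N)\Big/\sum_{s\in J}\Hom_{H_{\{s\}}}(M,N),\]
and $f\mapsto\sum_{w\in W_J}\sgn(w)T_wfT_w^{-1}$ induces an injective map $E_J\to\Hom_\K(M,N)$.
\end{cor}
\begin{proof}
We may assume that $N=H_J^*$. Then $\Hom_{H_K}(M,N)=(H_J\otimes_{H_K}M)^*$, and the map in the statement is the transpose of $\mathsf a$.
\end{proof}

\section{Intersection cohomology}

\subsection{The sheaf of homomorphisms}
Let $V$ be the real reflection representation of $W$. The quotient $\A=V_\C/W$ is the affine space of monic polynomials of degree $n$. Let $j\colon X\to\A$ be the inclusion of the polynomials whose roots are distinct and non-zero, so that $\pi_1(X)=\mathsf{Br}$. We stratify $\A$ by the conjugacy class of the stabilizer. The stratum for $W_J$ has codimension $|J|$, and its local fundamental group is the standard parabolic subgroup $\mathsf{Br}_J$.

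\begin{defn}
For $H$-modules $M$ and $N$, let $\mathcal L(M,N)$ be the local system on $X$ given by the conjugation action of $\mathsf{Br}$ on $\Hom_\K(M,N)$. Let $\F(M,N)=j_*\mathcal L(M,N)$ be its underived pushforward, and let $\IC(M,N)=j_{!*}(\mathcal L(M,N)[n])[-n]$.
\end{defn}

The stalk of $\F(M,N)$ on the stratum for $W_J$ is $\Hom_{H_J}(M,N)$.

\begin{lem}\label{lem:IC}
Let $O\subset \A$ be an open union of strata. Assume that $N$ is injective over $H_J$ whenever the stratum for $W_J$ lies in $O$. Then $\F(M,N)=\IC(M,N)$ on $O$.
\end{lem}
\begin{proof}
{\bf Reduction to compact supports:} Consider a stratum in $O$, and assume that $r=|J|>0$. Let $V_J$ be the span of the roots of $W_J$. A normal slice to the stratum is $\A_J=V_{J,\C}/W_J$, and the sheaf induced on it is the analogous sheaf $\F$ for $H_J$. The support condition for an intersection complex is automatic for a sheaf. The cosupport condition says that $H^i_{\{0\}}(\A_J,\F)=0$ for $i\leq r$. Since $\F$ is invariant under scaling, this group is $H^i_c(\A_J,\F)$.

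{\bf The real part:} Let $\mathfrak c\subset V_J$ be the open dominant chamber, and consider the map
\[\operatorname{Re}\colon \A_J\to V_J/W_J=\bar{\mathfrak c}.\]
If $y\in\bar{\mathfrak c}$ has stabilizer $W_{J'}$, then the fiber over $y$ is $(y+iV_J)/W_{J'}$, which is a closed chamber for $W_{J'}$. Its faces are cells of dimension $r-|K|$ for $K\subset J'$. On this fiber, $\F$ is the subsheaf of the constant sheaf $\Hom_\K(M,N)$ whose stalk on the face $K$ is $\Hom_{H_K}(M,N)$. Thus, the compactly supported cohomology of the fiber is computed by the complex of Corollary \ref{cor:dual} for $J'$. It is $E_{J'}$, in degree $r$.

It follows that $R\operatorname{Re}_!\F=\mathcal E[-r]$ for a sheaf $\mathcal E$ which is constant on the faces of $\bar{\mathfrak c}$. So $H^i_c(\A_J,\F)=0$ for $i<r$, and $H^r_c(\A_J,\F)=H^0_c(\bar{\mathfrak c},\mathcal E)$. The only compact face of $\bar{\mathfrak c}$ is its vertex. Thus, it remains to show that the generization map
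\[E_J=\mathcal E_0\longrightarrow\mathcal E_y=\Hom_\K(M,N)\]
is injective for $y\in\mathfrak c$.

{\bf The generization map:} As $y\to 0$, the fiber $y+iV_J$ folds onto the fiber $iV_J/W_J$, and each of the cells $y+iw\mathfrak c$ maps to the open cell. Thus, the cochain with value $f$ on the open cell is sent to a sum over $w\in W_J$. Each term is the orientation sign $\sgn(w)$, times the parallel transport of $f$ along the loop
\[iy_0\ \longrightarrow\ y+iwy_0\ \longrightarrow\ y+iy_0\ \longrightarrow\ iy_0\qquad\qquad (y_0\in\mathfrak c),\]
where the first segment starts at the representative $iwy_0$ of the point $iy_0\in \A_J$. The middle segment crosses the imaginary walls along a reduced gallery. All of these crossings have the same sign, since each positive root has positive real part there.

So, according to the orientation conventions, the loops run either over the reduced lifts of the elements of $W_J$ to $\mathsf{Br}_J$, or over their inverses. The two resulting sums differ by left multiplication by $\pm$ the lift of the longest element, so they have the same kernel. The first sum is $\sum_w\sgn(w)T_wfT_w^{-1}$, which is injective on $E_J$ by Corollary \ref{cor:dual}.
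\end{proof}

\subsection{Comparison with Ext groups}
Let $U\subset\A$ be the union of the strata of codimension at most $g-2$. By Lemmas \ref{lem:ss} and \ref{lem:IC}, we have $\F(M,N)=\IC(M,N)$ on $U$ for all $M$ and $N$. Furthermore, looking at stalks shows that $N\mapsto\F(M,N)|_U$ is exact. So the groups $H^i(U,\F(M,-))$ form a $\delta$-functor which is $\Hom_H(M,-)$ in degree $0$. By universality, this identification extends uniquely to a map of $\delta$-functors from $\Ext^i_H(M,-)$.

\begin{thm}\label{th:IH}
For $i\leq g-2$, the natural maps
\begin{equation}\label{eq:IH}
\Ext^i_H(M,N)\to H^i(U,\F(M,N))\leftarrow H^i(\A,\IC(M,N))\to \mathcal H^i(\IC(M,N))_0
\end{equation}
are all isomorphisms.
\end{thm}
\begin{proof}
The third map is an isomorphism for all $i$, since $\IC(M,N)$ is invariant under scaling. The complement of $U$ has codimension at least $g-1$. By the cosupport condition, the cohomology of $\IC(M,N)$ with supports in this complement vanishes in degrees $\leq g-1$. Thus, the second map is an isomorphism for $i\leq g-2$.

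If $N$ is injective, then Lemma \ref{lem:IC} applies with $O=\A$. So $\IC(M,N)$ is a sheaf, and the last group in \eqref{eq:IH} vanishes for $i>0$. This shows that $H^i(U,\F(M,N))=0$ for $N$ injective and $0<i\leq g-2$. Dimension shifting now shows that the first map is an isomorphism for $i\leq g-2$.
\end{proof}

\section{The Frobenius action}

\subsection{Reduction modulo $p$}
Choose the integers $\kappa_a$ within their classes modulo $e$ so that $|\kappa_a-\kappa_b|>n$ for $a\neq b$. Let $\mathcal O=\Z_\ell[q]$, and let $\tilde H$ be the Ariki--Koike algebra over $\mathcal O[[u]]$ with parameters
\[\tilde q=q(1+u),\qquad\qquad \tilde Q_a=\tilde q^{\,\kappa_a}.\]
We recover $H$ by setting $u=0$ and extending scalars. The group $\tilde H^\times$ is profinite and has an open pro-$\ell$ subgroup, so only finitely many primes divide its order.

The space $\A$ and its strata are defined over $\Z[1/N]$ for some $N$. Thus, all but finitely many primes $p$ have the following properties, and we fix one of them.
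\begin{enumerate}
\item The prime $p$ does not divide $2e\ell$ or the order of $\tilde H^\times$.
\item Specialization identifies the prime-to-$p$ completion of $\mathsf{Br}$ with the maximal prime-to-$p$ quotient $\pi$ of $\pi_1(X_{\overline{\mathbb F}_p})$ \cite[Exp.\ XIII]{SGA1}. It sends the standard generators to generators of inertia groups along the two geometrically irreducible components of $\A\setminus X$, which are defined over $\mathbb F_p$.
\item Specialization is compatible with $j_*$, $j_{!*}$, stalks, and cohomology over $U$ and $\A$, for the local systems $\mathcal L(M,N)$.
\end{enumerate}
Property (3) is the comparison of \cite[\S 6.1]{BBD}. It applies because the reductions modulo $\ell$ of all these local systems have only finitely many irreducible constituents between them. Thus, $H$-modules are lisse sheaves on $X_{\overline{\mathbb F}_p}$, and Theorem \ref{th:IH} holds there as well.

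Choose a power $t$ of $p$ such that $t\equiv 1\pmod{2e}$ and $X$ has an $\mathbb F_t$-point $x$. Using $x$ as a base point, the arithmetic Frobenius defines an automorphism $\phi$ of $\pi$. By (1) and (2), we have a continuous homomorphism $\rho\colon\pi\to\tilde H^\times$.

\begin{lem}\label{lem:Phi}
There is an $\mathcal O$-algebra automorphism $\Phi$ of $\tilde H$ such that $\Phi(1+u)=(1+u)^t$ and $\Phi\circ\rho=\rho\circ\phi$.
\end{lem}
\begin{proof}
Let $\sigma_i\in\pi$ be the standard generators. Frobenius acts on tame inertia by the $t$th power, so $\phi(\sigma_i)$ is conjugate to $\sigma_i^t$. Thus, $\rho\phi(\sigma_i)$ is conjugate to $T_i^t$. It satisfies the defining polynomial of $T_i$, with the roots $\tilde q,-1$ or $\tilde Q_a$ replaced by their $t$th powers. Since $t\equiv1\pmod{2e}$, these powers are the images of the roots under the automorphism $1+u\mapsto(1+u)^t$ of $\mathcal O[[u]]$.

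The elements $\rho\phi(\sigma_i)$ also satisfy the braid relations. So $T_i\mapsto\rho\phi(\sigma_i)$ defines a semi-linear endomorphism $\Phi$, and $\Phi\rho=\rho\phi$ by continuity. It is surjective because $\rho(\pi)$ spans $\tilde H$, and thus is bijective.
\end{proof}

Put $\hbar=\log(1+u)$, and let $\hat H$ be the extension of scalars of $\tilde H$ to $\K[[\hbar]]$. Then $\Phi$ acts on $\hat H$ with $\Phi(\hbar)=t\hbar$, and thus acts $\K$-linearly on $H=\hat H/\hbar\hat H$. By our choice of the $\kappa_a$ and \cite{Ar}, the algebra $\hat H[\hbar^{-1}]$ is split semi-simple. Replacing $t$ by a power, we may assume that $\Phi$ fixes all its central idempotents, and fixes the isomorphism class of each simple $H$-module.

\subsection{The weight grading}
\begin{defn}
For $j\in\mathbb R$, let $H^{(j)}$ be the sum of the generalized eigenspaces of $\Phi$ on $H$ for the eigenvalues of absolute value $t^{j/2}$. This is an algebra grading, which we call the {\bf weight grading}.
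\end{defn}
The radical and the blocks of $H$ are stable under $\Phi$, and so are graded. Let $\bar H=H/\rad H$.

\begin{thm}\label{th:weights}
For $0\leq i\leq g-2$, the space $\Tor_i^H(\bar H,\bar H)$ is concentrated in degree $i$ for the weight grading. In particular, $\rad^jH=\bigoplus_{j'\geq j}H^{(j')}$ for all $j\in\Z_{\geq 0}$, and only non-negative integer degrees occur.
\end{thm}

We'll use two standard results on weights.
\begin{itemize}
\item An irreducible lisse Weil sheaf on a smooth variety over $\mathbb F_t$ becomes pure of weight $0$ after twisting by a character of the Weil group of $\mathbb F_t$ (\cite[1.3.4]{De} and \cite[VII.7]{La}; see also \cite[Th.\ 1.6]{De2}).
\item The intersection complex $\mathcal K$ of a lisse sheaf which is pure of weight $0$, normalized to start in degree $0$, is pure of weight $0$. So the stalks of $\mathcal H^i(\mathcal K)$ have weights $\leq i$, and its $i$th hypercohomology has weights $\geq i$ \cite[5.1.14, 5.3.2]{BBD}.
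\end{itemize}

\begin{proof}
Let $D$ be a simple $H$-module. Since $\Phi$ fixes its isomorphism class, there is a linear automorphism $F_D$ of $D$ with $F_Dh=\Phi(h)F_D$ for all $h\in H$. This makes $D$ a geometrically irreducible Weil sheaf on $X_{\mathbb F_t}$. We rescale $F_D$ so that this sheaf is pure of weight $0$.

The operator $F_D$ is the arithmetic Frobenius at $x$, so its eigenvalues have absolute value $1$. Since $\Phi$ acts on $\bar H=\prod_D\operatorname{End}_\K(D)$ by conjugation by the $F_D$, the algebra $\bar H$ lies in degree $0$.

For simple modules $D$ and $D'$, the sheaf $\mathcal L(D,D')$ is pure of weight $0$, and Frobenius acts on each term of \eqref{eq:IH}. The second and third maps are clearly equivariant. The first is equivariant because twisting by $\Phi$ corresponds to pullback by Frobenius, and a map of $\delta$-functors out of $\Ext^\bullet_H(D,-)$ is determined by its value in degree $0$.

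The third term of \eqref{eq:IH} has weights $\geq i$ and the fourth has weights $\leq i$. So for $i\leq g-2$, the arithmetic Frobenius acts on $\Ext^i_H(D,D')$ with eigenvalues of absolute value $t^{-i/2}$. Now
\[\Tor_i^H(\bar H,\bar H)\cong\bigoplus_{D,D'}D'\otimes\Ext^i_H(D,D')^*\otimes D^*\]
equivariantly, so this space lies in degree $i$.

Since $g\geq 3$, this applies to $\Tor_1^H(\bar H,\bar H)=\rad H/\rad^2H$. Thus, $\rad^jH/\rad^{j+1}H$ lies in degree $j$, which gives the last assertion.
\end{proof}

\begin{example}
Let $m=1$ and $n=e=3$, and let $D,D'$ be the two one-dimensional modules. Then $\mathcal L(D,D')$ has rank one, and its monodromy around the discriminant is a primitive sixth root of unity. The discriminant of $z^3+az+b$ is a cusp, whose Milnor fiber $4a^3+27b^2=1$ is a once-punctured elliptic curve. The group $\Ext^1_H(D,D')$ is one of the two eigenlines of the monodromy on the first cohomology of this curve, and so has weight $1$.
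\end{example}

\subsection{The top degree}
\begin{lem}\label{lem:top}
A block $B$ of $H$ of weight $d$ has a non-zero element of degree $2d$ in the weight grading.
\end{lem}
\begin{proof}
The algebra $\hat H$ has a symmetrizing form $\tau$ \cite{MM}. Choose a multipartition $\lambda$ in the block, and let $\chi_\lambda$, $e_\lambda$ and $s_\lambda$ be the corresponding character, central idempotent and Schur element of $\hat H[\hbar^{-1}]$. If $\{b\}$ and $\{b^\vee\}$ are dual bases of $\hat H$, then
\[s_\lambda e_\lambda=\sum_b\chi_\lambda(b)\,b^\vee\in\hat H .\]
This element is non-zero modulo $\hbar$, since $\tau$ sends it to $\chi_\lambda(1)\in\K^\times$.

By \cite{CJ1}, up to a unit, $s_\lambda$ is the product of the factors $\tilde q^{\,h}-1$ over the charged hook lengths
\[h=\lambda^a_i-i+(\lambda^b)'_j-j+1+\kappa_a-\kappa_b,\qquad (i,j)\in\lambda^a,\quad 1\leq a,b\leq m .\]
These integers are non-zero by our choice of the $\kappa_a$. So a factor vanishes to order $1$ in $\hbar$ if $e$ divides $h$, and is a unit otherwise. The number of charged hook lengths divisible by $e$ is the weight $d$ \cite{CJ2}.

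Thus, $\hbar^de_\lambda$ lies in $\hat H$ and has non-zero image in $B$. Since $\Phi(\hbar^de_\lambda)=t^d\hbar^de_\lambda$, this image has degree $2d$.
\end{proof}

\section{Comparison of gradings}

\subsection{The proof of Theorem \ref{main}}
Fix a block $B=\AK^\Lambda_\alpha$ of weight $d$, and let $\B$ be its basic algebra with the KLR grading. Since $\B$ is mixed and lies in degrees $\leq 2d$, we have
\begin{equation}\label{eq:easy}
\rad^j\B\subset\B_{\geq j},\qquad\qquad \rad^{2d+1}\B=0 .
\end{equation}
Recall that in any symmetric algebra, the orthogonal of $\rad^j$ under a symmetrizing form is $\soc^j$, the $j$th term of the socle series.

\begin{lem}\label{lem:compare}
For $0\leq j\leq 2d+1$, we have $\B_{\geq j}=\rad^j\B=\soc^{2d+1-j}\B$.
\end{lem}
\begin{proof}
First, consider $B$ with the weight grading. By Theorem \ref{th:weights} and \eqref{eq:easy}, it vanishes in degrees above $2d$. By Lemma \ref{lem:top}, its top degree is exactly $2d$.

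Choose a symmetrizing form $\tau$ on $B$. Each homogeneous component of $\tau$ is a trace, and so is $\tau(z\,\cdot)$ for some central element $z$. These central elements sum to $1$, and the center of a block is local, so one of them is a unit. Thus, we may take $\tau$ to be homogeneous. It must then pair degree $j$ with degree $2d-j$. Using Theorem \ref{th:weights} again, we find that
\[\soc^{2d+1-j}B=(\rad^{2d+1-j}B)^\perp=\rad^jB .\]
This equality of ideals is Morita invariant, so it also holds in $\B$.

Now we use the symmetrizing form on $\B$ from Theorem \ref{th:known}(3), which is homogeneous for the KLR grading. Taking orthogonals in \eqref{eq:easy} gives
\[\rad^j\B=(\rad^{2d+1-j}\B)^\perp\supset(\B_{\geq 2d+1-j})^\perp=\B_{\geq j}.\]
The opposite inclusion is \eqref{eq:easy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an idempotent $f\in B$ of degree $0$ in the weight grading such that $fBf\cong\B$. By Theorem \ref{th:weights}, the algebra $fBf$ with the weight grading is isomorphic to the associated graded of $\B$ for the radical filtration. By Lemma \ref{lem:compare}, so is $\B$ with the KLR grading. Thus, the two are isomorphic as graded algebras.

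The generators of the $i$th terms of the minimal resolutions of the simple $fBf$-modules are given by $f\Tor_i^H(\bar H,\bar H)f$. For $i\leq g-2$, this lies in degree $i$ by Theorem \ref{th:weights}. The cases $i=1$ and $i=2$ describe the generators and the relations of $\B$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
(1) The entries of $\mathsf C(v)^{-1}$ are the graded Euler characteristics of the minimal resolutions. Since $\B$ is mixed, the $j$th term of such a resolution is generated in degrees $\geq j$. So for $i\leq g-2$, only the $i$th term contributes to the coefficient of $v^i$, and all of its generators do so.

(2) The formula follows from (1) and Theorem \ref{th:known}. For a residue sequence $\mathbf i$, let $\epsilon(\mathbf i)$ be the number of pairs $r<s$ with $i_s=i_r+1$. Since $e\geq 3$, a crossing of strands with adjacent labels has degree $1$ and changes $\epsilon$ by $\pm1$. All other KLR generators have even degree and preserve $\epsilon$. So $e(\mathbf i)R^\Lambda_\alpha e(\mathbf j)$ lies in degrees congruent to $\epsilon(\mathbf i)+\epsilon(\mathbf j)$ modulo $2$.

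Each $P^\lambda$ is a summand of a shift of some $R^\Lambda_\alpha e(\mathbf i)$. Thus, there are parities $\epsilon_\lambda$ such that $\Hom(P^\lambda,P^\mu)$ lies in degrees congruent to $\epsilon_\lambda+\epsilon_\mu$. All arrows have degree $1$, so they join vertices of opposite parity.

(3) This is Lemma \ref{lem:compare}, applied to the summands of $\B$.

(4) By Lemma \ref{lem:compare}, the radical filtration of a graded $\B$-module generated in degree $0$ is its filtration by degree. This applies to $P^\lambda$, and to its graded quotient $S^\lambda$.
\end{proof}

\subsection{Local models}
By the main theorem of \cite{MW}, each non-zero steadied quotient $\mathcal R(\chi,\Lambda,\alpha)$ of type $A^{(1)}_{e-1}$, for a generic pressure $\chi$, is Morita equivalent to a cyclotomic quotient. So in characteristic $0$, the mixed algebra attached to it in \cite[\S 5.2]{MW} can be taken to be generated in degree $1$ when $g\geq 3$, and to be quadratic when $g\geq 4$. In the other direction, the finiteness of the set of local models lets us leave characteristic $0$ uniformly in the rank.

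\begin{cor}\label{cor:large-p}
Fix $e$ and $\Lambda$ with $g\geq 3$, and fix a weight $d$. There is an integer $N$ with the following property. Over any field of characteristic greater than $N$, every algebra $R^\Lambda_\alpha$ of weight $d$ is Morita equivalent to a mixed algebra whose simple modules have minimal resolutions that are linear in homological degrees $\leq g-2$.
\end{cor}
\begin{proof}
The weights $\Lambda-\alpha$ with a given value of $d$ form finitely many orbits of the affine Weyl group. Indeed, there are finitely many dominant weights of level $m$ modulo $\delta$, and $d$ determines the multiple of $\delta$. Each orbit has finitely many Scopes chambers, and the Morita equivalences within a chamber hold over every field \cite[\S\S 4.4--4.5]{MW}. So it suffices to treat finitely many $\alpha$.

For each of these, $R^\Lambda_\alpha$ is free of finite rank over $\Z$. Over $\Q$, choose a full idempotent cutting out the basic algebra, its mixed grading, and the first $g$ terms of the minimal resolutions of its simple modules. After inverting finitely many primes, all of these are defined integrally, the idempotent remains full, the degree $0$ part is a product of copies of the base ring, and the truncated resolutions are split exact over the base ring. The conclusion then follows from Theorem \ref{main} by reduction modulo any remaining prime.
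\end{proof}

\end{document}
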